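\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\hB}{\widehat{\mathscr{B}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\orb}{\mathrm{orb}}
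\newcommand{\eu}{\mathrm{eu}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\SO}{\operatorname{SO}(2)}
\newcommand{\Otwo}{\operatorname{O}(2)}
\newcommand{\Spin}{\operatorname{Spin}(2)^r}

\title{Orbifold completion for two-dimensional tangential structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carqueville and L\"uders proposed to obtain orbifold completions from the framed idempotent completion by passing to $G$-fixed points. Their main theorem compares the result with the Euler completed orbifold completion for $G=\SO$. We show that this theorem needs an additional hypothesis, and we prove corrected versions for every compact $G\to\Otwo$ with finite kernel, including the $r$-spin, pin and unoriented cases. In any additive $G$-dagger 2-category, all fixed points are presented by separable equivariant Frobenius algebras. We determine exactly which of them are Euler twists of orbifolds. All of them are if the Hom categories are locally finite abelian over an algebraically closed field in which $|\pi_0G|\neq0$, and none of these three conditions can be dropped. We also prove that the whole construction is idempotent.
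\end{abstract}

\tableofcontents

\section{Introduction}

New two-dimensional topological quantum field theories can be built from old ones by filling surfaces with networks of defects. On the 2-category $\B$ of defects this is a completion, whose form depends on the tangential structure. For framings it is the idempotent or condensation completion $I\B$, whose objects are $\Delta$-separable Frobenius algebras \cite{CR,DR,GJF}. For orientations $\B$ is pivotal, and the orbifold completion $\B_\orb$ of \cite{CR} keeps only the symmetric algebras. One may also twist the pivotal structure by invertible point defects, which leads to the Euler completion $\B_\eu$ of \cite{CRS,CMl}.

Carqueville and L\"uders \cite{CL} suggested a uniform description in terms of the higher dagger structures of \cite{Fer}. One regards a $G$-dagger 2-category as $G$-volutive ($T_G$), completes it ($I_G$), and strictifies by passing to objects with fixed point data ($S_G$). We write $\hB$ for the outcome $(S_G\circ I_G\circ T_G)(\B)$. Their main result \cite[Theorem 3.34]{CL} states that
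\begin{equation}\label{eq:CL}
\hB\;\cong\;(\B_\orb)_\eu
\end{equation}
for $G=\SO$ and every pivotal $\B$ with idempotent complete Hom categories. They expect analogues for other tangential structures, and they do not expect $\B\mapsto\hB$ to be idempotent in general.

It turns out that \eqref{eq:CL} does not hold in the stated generality. A fixed point structure makes the Nakayama automorphism \textsl{inner}, whereas an orbifold datum needs it to be the \textsl{identity}, and the proof in \cite{CL} treats these conditions as equivalent. The difference survives Morita equivalence. For real super vector spaces the two sides of \eqref{eq:CL} are inequivalent even as 2-categories (Proposition~\ref{prop:clifford}).

In this paper we correct the comparison and extend it to every homomorphism $G\to\Otwo$ of compact Lie groups with finite kernel. We introduce $G$-Frobenius algebras, which for $\SO$ are the symmetric ones. The $\Delta$-separable $G$-Frobenius algebras form a $G$-dagger 2-category $\B_\orb$. Those which become $\Delta$-separable after inserting an invertible, not necessarily central element form a larger one, $\B_\sep$. Our first main result (Theorem~\ref{thm:sep}) is an equivalence
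\begin{equation}\label{eq:sep}
\hB\;\cong\;\B_\sep .
\end{equation}
For $\SO$ it holds under exactly the hypotheses of \cite{CL}, and for all other $G$ as soon as $\B$ has additive Hom categories.

We then show that an object of $\hB$ comes from $(\B_\orb)_\eu$ if and only if it receives an equivariant defect of invertible dimension from $\B$ (Proposition~\ref{prop:criterion}). Our second main result (Theorem~\ref{thm:orb}) is that \eqref{eq:CL} \textsl{holds for every $G$ as above}, provided that the Hom categories are locally finite abelian over an algebraically closed field, the dagger structure is linear, and $|\pi_0G|$ is invertible. Semisimplicity is not needed, and for $r$-spin structures there is no condition on the characteristic. Section~\ref{sec:examples} shows that algebraic closedness, abelianness and the condition on $\pi_0G$ are each needed. Finally, $\B\mapsto\hB$ is always idempotent (Theorem~\ref{thm:idem}).

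Several special cases and ideas are known. Schaumann \cite{Sch} relates module traces over complex pivotal fusion categories to special symmetric Frobenius algebras, which is the semisimple oriented prototype of Theorem~\ref{thm:orb}. Shimizu \cite{Shi1,Shi2} relates pivotal module categories over finite tensor categories to symmetric Frobenius algebras, and our description of fixed points by modules follows this point of view. Separability with a non-central insertion is taken from Mulevi\v{c}ius \cite{Mul}. Nakayama automorphisms of finite order govern the $r$-spin state sums of \cite{RS}. Our use of induction generalizes the hyperbolic construction of involutions in a Morita class \cite{Sal,Fir}. Fixed points in (super) algebras and 2-vector spaces are computed in \cite{SP,HSV,MS,FMPS}, and \cite{Mue} proposes dagger structures for general tangential structures.

For $G=\Spin$ we prove that our $\hB$ is the 2-category constructed in \cite{CL}. For most other $G$ no explicit construction is given there, and the $\Otwo$-theory is partly provisional. We therefore construct $\hB$ directly and show that it is the largest $G$-dagger extension of $\B$ inside $I\B$. We do not claim a literal comparison with the $\operatorname{O}(1)$- and $\Otwo$-strictifications of \cite{CL}, and we do not treat higher dimensions.

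\medskip\noindent
\textbf{Conventions.}
A 2-category is a bicategory with left and right adjoints. Coherence isomorphisms, including those of group actions, are suppressed. Horizontal composition is $\otimes$. An adjunction $\alpha\colon X\dashv Y$ has counit $\ev_\alpha\colon X\otimes Y\to1$ and unit $\coev_\alpha\colon1\to Y\otimes X$. An isomorphism of adjunctions is a pair $(u,v)$ of 2-isomorphisms that preserves the counit, and hence the unit. We write $X^\vee$ for the right adjoint and $D=(-)^{\vee\vee}$. An \textsl{icon} is a 2-transformation with identity 1-morphism components. A \textsl{local equivalence} is a 2-functor which is an equivalence on all Hom categories.

\section{Dagger structures and their extensions}

In this section we give one explicit definition of $G$-dagger 2-categories for all groups under consideration. We then construct $\hB$, compare it with \cite{CL}, and prove idempotency.

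\subsection{$G$-dagger 2-categories}

Fix a homomorphism $G\to\Otwo$ of compact Lie groups with finite kernel. Let $\widetilde G$ be the group of pairs $(h,\tilde h)$, where $h\in G$ and $\tilde h$ is a lift to $\R$ of the action of $h$ on $S^1=\R/\Z$. Put $\Gamma=\pi_0\widetilde G$, and let $t\in\Gamma$ be the class of $(1,x\mapsto x+1)$. We call $g\in\Gamma$ \textsl{even} or \textsl{odd}, and set $w(g)=1$ or $-1$, according to whether it preserves or reverses orientation. Then
\begin{equation}
gtg^{-1}=t^{w(g)},\qquad \Gamma/\langle t\rangle\cong\pi_0G .
\end{equation}
The components of $\widetilde G$ are contractible, so the crossed module $\Z\to\Gamma$, $1\mapsto t$, is a model for $G$. For $\Spin$ we get $\Gamma=\langle t\rangle=\Z/r$. For $\Otwo$ we get $\Gamma=\Z/2$ and $t=1$. The two pin groups give $\Z/2\times\Z/2$ and $\Z/4$.

An \textsl{action} of $\Gamma$ on a 2-category $\E$ consists of identity-on-objects 2-functors $g$, which reverse 2-morphisms precisely when $g$ is odd, and invertible icons $g\circ h\cong gh$ and $1\cong\id$ which are associative and unital. An adjunction $\alpha\colon X\dashv Y$ is sent to $g\alpha\colon gX\dashv gY$ for even $g$, and to $g\alpha\colon gY\dashv gX$ for odd $g$.

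A \textsl{rotation} is an invertible icon $\sigma\colon t\Rightarrow D$. Through $Y\cong X^\vee$ and $\sigma_X$, it assigns to $\alpha$ an adjunction
\[
R\alpha\colon Y\dashv tX ,
\]
which in turn determines $\sigma_X$. The operation $R$ respects mates and composition of adjunctions, and it sends an isomorphism $(u,v)$ to $(v,tu)$. Since $D$ maps $X\dashv X^\vee$ to $X^{\vee\vee}\dashv X^{\vee\vee\vee}$, we have $R^2\alpha=t\alpha$.

\begin{definition}
A \textsl{$G$-dagger structure} is an action of $\Gamma$ with a rotation such that, for all $\alpha\colon X\dashv Y$,
\begin{equation}\label{eq:dagger}
Rg\alpha=gR\alpha\quad(g\text{ even}),\qquad RgR\alpha=g\alpha\quad(g\text{ odd}).
\end{equation}
A \textsl{$G$-dagger 2-functor} is a 2-functor which intertwines the actions up to coherent invertible icons and commutes with $R$.
\end{definition}

\begin{lemma}\label{lem:closure}
Given an action and a rotation, the validity of \eqref{eq:dagger} depends only on $X$. The class of $X$ for which it holds is closed under composition, retracts and adjoints.
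\end{lemma}
\begin{proof}
The two sides of \eqref{eq:dagger} differ by a unique automorphism $\omega_X$ of the right adjoint. As $g$ and $R$ respect mates and composition, $\omega_X$ is independent of $\alpha$, natural in $X$, and multiplicative. So $\omega$ is an invertible icon. The class on which such an icon is the identity has the stated closure properties; for adjoints, use naturality with respect to the counit.
\end{proof}

\begin{example}\label{ex:spin}
In \cite{CL}, a $\Spin$-dagger structure is an invertible icon $S\colon D^r\cong\id$. Invertible icons are compatible with adjoints, so $D(S_X)=S_{DX}$. Hence $t:=D$ generates an action of $\Z/r$, and $\sigma:=\id$ satisfies \eqref{eq:dagger}. Conversely, an action with a rotation gives $D^r\cong t^r\cong\id$, and $\sigma$ identifies it with the structure just described. So the two definitions agree, and for $r=1$ both give pivotal structures. An $\Otwo$-dagger structure is a pivotal structure with a compatible involution that reverses 2-morphisms.
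\end{example}

An \textsl{equivariant} 1-morphism is a 1-morphism $X$ with isomorphisms $x_g\colon gX\to X$ such that
\begin{equation}\label{eq:cocycle}
x_{gh}=x_g\circ g(x_h)^{w(g)} .
\end{equation}
Two objects are \textsl{dagger equivalent} if they are related by an equivariant equivalence $X$ for which $\sigma_X\circ x_t^{-1}$ is the canonical isomorphism $X\cong DX$ of an equivalence. An \textsl{equivalence of $G$-dagger 2-categories} is a $G$-dagger 2-functor which is a local equivalence and surjective on objects up to dagger equivalence.

\subsection{Idempotent completion}

From now on $\B$ is a $G$-dagger 2-category with idempotent complete Hom categories. The objects of $I\B$ are pairs $b=(a,A)$, where $A\in\B(a,a)$ is a Frobenius algebra $(A,\mu,\eta,\Delta,\varepsilon)$ which is \textsl{$\Delta$-separable}, i.e.\ $\mu\circ\Delta=\id$. Its 1- and 2-morphisms are bimodules and their maps, so they depend only on the underlying algebras. The 2-category $I\B$ contains $\B$ as a full sub-2-category, has adjoints and idempotent complete Hom categories, and $II\B\cong I\B$; see \cite[Section 4]{CR} and \cite[Section 3.1]{CL}.

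We write $X_A\colon a\to b$ and $Y_A\colon b\to a$ for $A$ as a left and as a right module. Every Frobenius structure on the algebra $A$ gives the \textsl{standard adjunctions}: $X_A\dashv Y_A$ with counit $\mu$ and unit $\eta$, and $Y_A\dashv X_A$ with counit $\varepsilon$ and unit $\Delta$. Conversely, adjunctions $\alpha\colon X\dashv Y$ and $\beta\colon Y\dashv X$ make $Y\otimes X$ a Frobenius algebra, with
\begin{equation}\label{eq:YX}
\mu=\id\otimes\ev_\alpha\otimes\id,\quad\eta=\coev_\alpha,\quad\Delta=\id\otimes\coev_\beta\otimes\id,\quad\varepsilon=\ev_\beta .
\end{equation}

A \textsl{$\B$-module} $\N$ is a family of categories $\N(a)$, $a\in\B$, with a coherent right action $N\mapsto N\otimes Z$ of the 1-morphisms of $\B$. An example is $\M_b=I\B(-,b)|_\B$, which consists of the left $A$-modules. The following facts are standard.

\begin{lemma}\label{lem:EW}
\begin{enumerate}
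\item[(i)] If all $\N(a')$ are idempotent complete, then $F\mapsto F(X_A)$ is an equivalence from module functors $\M_b\to\N$ to right $A$-modules in $\N(a)$. In particular, $I\B(b,b')$ is equivalent to the category of module functors $\M_b\to\M_{b'}$.
\item[(ii)] In a 2-category with idempotent complete Hom categories, let $X\colon a\to b$ have adjunctions $\alpha,\beta$ as above with $\ev_\alpha\circ\coev_\beta=\id$. Then $A=Y\otimes X$ is $\Delta$-separable, and $Y$ is an equivalence $b\to(a,A)$ in the idempotent completion. Thus $Y\otimes-$ identifies 1-morphisms into $b$ with left $A$-modules.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By separability, the coequalizer $A\otimes A\otimes N\rightrightarrows A\otimes N\to N$ is naturally split in left modules. Every $F$ preserves it, so $F\cong F(X_A)\otimes_A-$, and this formula defines the inverse.

(ii) The section $\coev_\beta$ makes $\ev_\alpha$ a split coequalizer of $X\otimes A\otimes Y\rightrightarrows X\otimes Y$. Hence $X\otimes_AY\cong1_b$, while $Y\otimes X=A$.
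\end{proof}

\subsection{Strictification}

Lemma~\ref{lem:EW} allows us to describe fixed point data on $b$ in terms of $\M_b$. Consider the following data:
\begin{enumerate}
\item[(a)] an action of $\Gamma$ on the categories $\M_b(a)$, contravariant for odd elements, with natural isomorphisms $g(N\otimes Z)\cong gN\otimes gZ$ that are compatible with composition in $\B$ and with the group law;
\item[(b)] natural isomorphisms $\sigma_N\colon tN\to DN$ with $\sigma_{N\otimes Z}=\sigma_N\otimes\sigma_Z$, where $D$ is taken in $I\B$.
\end{enumerate}
Let $\F$ be the 2-category of objects of $I\B$ with such data, with the Hom categories of $I\B$. Objects of $\B$ carry tautological data, so $\B\subset\F$.

The group $\Gamma$ acts on module functors $\M_b\to\M_{b'}$ by $F\mapsto g\circ F\circ g^{-1}$. By Lemma~\ref{lem:EW} this is an action on $\F$, characterized by coherent isomorphisms
\begin{equation}\label{eq:char1}
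gM\otimes gN\cong g(M\otimes N)\qquad\text{for }M\colon b\to b',\ N\in\M_b .
\end{equation}
The maps $(\id\otimes\sigma_N^{-1})\circ\sigma_{M\otimes N}$ form an isomorphism of module functors $tM\otimes-\cong DM\otimes-$. So there is a unique $\sigma_M\colon tM\to DM$ with
\begin{equation}\label{eq:char2}
\sigma_M\otimes\sigma_N=\sigma_{M\otimes N}\qquad\text{for all }N\in\M_b .
\end{equation}
By uniqueness $\sigma_M$ is natural and multiplicative in $M$, so it is a rotation on $\F$. On 1-morphisms with source in $\B$ we recover the given data.

\begin{definition}
Data (a) and (b) are a \textsl{$G$-structure} on $b$ if \eqref{eq:dagger} holds for all $X\in\M_b$. We let $\hB\subset\F$ be the full sub-2-category of objects with $G$-structure.
\end{definition}

By \eqref{eq:char1} and \eqref{eq:char2}, a dagger equivalence in $\hB$ is an equivalence in $I\B$ that transports one $G$-structure to the other. An \textsl{extension} of $\B$ is a $G$-dagger 2-category $\E$ which contains $\B$ as a full $G$-dagger sub-2-category, together with a local equivalence $\E\to I\B$ extending the inclusion.

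\begin{proposition}\label{prop:universal}
$\hB$ is an extension of $\B$. For every extension $\E$, the 2-functor $\E\to I\B$ lifts to a $G$-dagger local equivalence $\E\to\hB$.
\end{proposition}
\begin{proof}
By separability, every 1-morphism $(a,A)\to(a',A')$ is a retract of $X_{A'}\otimes Z\otimes Y_A$ for some $Z$ in $\B$. So \eqref{eq:dagger} holds throughout $\hB$ by Lemma~\ref{lem:closure}. For $b\in\E$, the action and rotation of $\E$ restrict to data (a) and (b) on $\E(-,b)|_\B\cong\M_b$. They also satisfy \eqref{eq:char1} and \eqref{eq:char2}. Hence the resulting local equivalence $\E\to\F$ preserves action and rotation, and it lands in $\hB$ because $\E$ satisfies \eqref{eq:dagger}.
\end{proof}

For $G=\Spin$, the icon $S$ is extended in \cite[Section 3.3]{CL} to an invertible 2-transformation $S'$ on $I\B$, with components $S'_M\colon D^rM\otimes S'_b\to S'_{b'}\otimes M$. The objects of $(S_G\circ I_G\circ T_G)(\B)$ are pairs $(b,\lambda)$ with $\lambda\colon S'_b\cong1_b$. Its dagger structure is $S'$ with the 1-morphism components removed by means of the $\lambda$'s. Nothing else about $S'$ is used below, so the additional coherence condition pointed out in \cite{Lue} plays no role.

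\begin{proposition}\label{prop:comparison}
For $G=\Spin$ there is an equivalence of $G$-dagger 2-categories $(S_G\circ I_G\circ T_G)(\B)\cong\hB$.
\end{proposition}
\begin{proof}
By Example~\ref{ex:spin} the left-hand side is an extension, so it maps to $\hB$ by a $G$-dagger local equivalence. Let $b\in\hB$. Since $S'$ extends $S$, the isomorphisms
\[
S'_b\otimes N\cong D^rN\cong t^rN\cong N,\qquad N\in\M_b,
\]
form an isomorphism of module functors. By Lemma~\ref{lem:EW} they come from some $\lambda\colon S'_b\cong1_b$. In the $G$-structure of $(b,\lambda)$ the generator acts by $D$, with the trivialization $D^r\cong t^r\cong\id$. Thus $\sigma$ identifies it with the given $G$-structure.
\end{proof}

\begin{theorem}\label{thm:idem}
There is an equivalence of $G$-dagger 2-categories $\widehat{\hB}\cong\hB$.
\end{theorem}
\begin{proof}
The local equivalences $I\B\to I\hB\to II\B$ compose to an equivalence, so $I\hB\cong I\B$. Hence $\widehat{\hB}$ is an extension of $\B$, and Proposition~\ref{prop:universal} gives a $G$-dagger local equivalence $\widehat{\hB}\to\hB$. It sends each object of $\hB\subset\widehat{\hB}$ to itself, up to dagger equivalence.
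\end{proof}

\section{Algebraic description of $G$-orbifolds}

In this section we present the objects of $\hB$ by Frobenius algebras on which $\Gamma$ acts by algebra isomorphisms. The problem reduces to finding equivariant 1-morphisms with suitable traces.

\subsection{$G$-Frobenius algebras}

Consider a 2-category with an action and a rotation, and $\alpha\colon X\dashv Y$ with $X\colon a\to b$. The \textsl{trace} of $f\colon tX\to X$ is
\[
\tr f=\ev_\alpha\circ(f\otimes\id_Y)\circ\coev_{R\alpha}\;\in\;\End(1_b).
\]
It is independent of $\alpha$ and invariant under isomorphisms of the pair $(X,f)$. On a direct sum it is the sum of the traces of the diagonal blocks. The \textsl{dimension} of an equivariant $X$ is $\dim X=\tr x_t$.

Let $\beta\colon Y\dashv X$, and let $f$ be invertible. We call the triple $\tau=(\alpha,\beta,f)$ \textsl{matched} if $(\id_Y,f)$ is an isomorphism $R\alpha\to\beta$. Given $\alpha$, this is a bijection between adjunctions $\beta$ and isomorphisms $f$, under which $\tr f=\ev_\alpha\circ\coev_\beta$. We set
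\[
g\tau=(g\alpha,g\beta,gf)\quad(g\text{ even}),\qquad g\tau=(g\beta,g\alpha,tgf)\quad(g\text{ odd}),
\]
and we write $f^g\colon tgX\to gX$ for the third entry.

\begin{lemma}\label{lem:triple}
Let $\tau$ be matched.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:dagger} holds for $X$ and $g$ if and only if $g\tau$ is matched. In this case $\tr f^g=g(\tr f)$.
\item[(ii)] If $X$ is equivariant and $f=x_t$, then $x_g\circ f^g=x_t\circ t(x_g)$.
\end{enumerate}
In particular, dimensions in a $G$-dagger 2-category are $\Gamma$-invariant.
\end{lemma}
\begin{proof}
(i) For even $g$, applying $g$ to $(\id,f)$ gives an isomorphism $(\id,gf)\colon gR\alpha\to g\beta$. So $g\tau$ is matched if and only if $Rg\alpha=gR\alpha$. For odd $g$ we get $(gf,\id)\colon g\beta\to gR\alpha$, and applying $R$ gives $(\id,tgf)\colon Rg\beta\to RgR\alpha$. So $g\tau$ is matched if and only if $RgR\alpha=g\alpha$. The trace formula follows by applying $g$ to $\ev_\alpha\circ\coev_\beta$.

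(ii) Both sides equal $x_{tg}$. For the left-hand side, apply \eqref{eq:cocycle} to $tg=g\cdot t$ if $g$ is even, and to $g=(tg)\cdot t$ if $g$ is odd.
\end{proof}

If $A$ is a Frobenius algebra, then so is $gA$. For odd $g$ its multiplication is $g\Delta$ and its comultiplication is $g\mu$. Let $\kappa_A\colon A\dashv A$ be the adjunction with counit $\varepsilon\circ\mu$.

\begin{definition}
A \textsl{$G$-Frobenius algebra} in $\B$ is a Frobenius algebra $A$ with an equivariant structure by Frobenius algebra isomorphisms $j_g\colon gA\to A$, such that $(\kappa_A,\kappa_A,j_t)$ is matched. It is \textsl{$\psi$-separable} if its underlying algebra admits a $\Delta$-separable Frobenius structure, possibly different from the given one.
\end{definition}

The name reflects that two Frobenius structures on an algebra differ by an invertible element $\psi\colon1\to A$, cf.\ \cite{Mul}. The matching condition says that $\sigma_A\circ j_t^{-1}\colon A\to DA$ is the Nakayama map. Thus a $\Spin$-Frobenius algebra is a Frobenius algebra whose Nakayama$^r$ automorphism, in the sense of \cite{CL}, is the identity. For $r=1$ it is a symmetric Frobenius algebra.

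\begin{lemma}\label{lem:YX}
Let $X\colon a\to b$ be equivariant in $\F$ with $a\in\B$, and let $\tau=(\alpha,\beta,x_t)$ be matched. Let $y_g\colon gY\to Y$ be the unique isomorphism such that $(x_g,y_g)$ carries the first entry of $g\tau$ to $\alpha$. Put $A=Y\otimes X$. Then \eqref{eq:dagger} holds for $X$ if and only if all the maps $y_g\otimes x_g\colon gA\to A$ preserve counits. In this case $y$ is an equivariant structure on $Y$, and $j_g=y_g\otimes x_g$ makes $A$ a $G$-Frobenius algebra.
\end{lemma}
\begin{proof}
The Frobenius algebra $gA$ is obtained from $g\tau$ by \eqref{eq:YX}. By Lemma~\ref{lem:triple}(ii), transporting $g\tau$ along $(x_g,y_g)$ gives a triple of the form $(\alpha,\beta',x_t)$. By Lemma~\ref{lem:triple}(i), equation \eqref{eq:dagger} is equivalent to $\beta'=\beta$. An adjunction is determined by its counit, so the first claim follows.

If \eqref{eq:dagger} holds, then $(x_g,y_g)$ is an isomorphism $g\tau\to\tau$, so $j_g$ is an isomorphism of Frobenius algebras. Such an isomorphism of triples is determined by its first component, so $y$ inherits \eqref{eq:cocycle} from $x$.

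It remains to check the matching condition. Applying $R$ to $(\id,x_t)\colon R\alpha\to\beta$ gives $(x_t,\id)\colon t\alpha\to R\beta$. Comparing with $(x_t,y_t)\colon t\alpha\to\alpha$, we obtain $(\id,y_t)\colon R\beta\to\alpha$. Since $\kappa_A$ is the composite of $\alpha$ and $\beta$, the pair $(\id,y_t\otimes x_t)$ is an isomorphism $R\kappa_A\to\kappa_A$.
\end{proof}

\begin{proposition}\label{prop:bA}
A $\psi$-separable $G$-Frobenius algebra $A$ determines an object $b_A\in\hB$ with the same underlying algebra. The 1-morphism $X_A$ is equivariant with $x_g=j_g$, and its standard adjunctions $\alpha,\beta$ form a matched triple with $x_t$.
\end{proposition}
\begin{proof}
Choose a $\Delta$-separable structure to view the underlying algebra as an object $b\in I\B$. The module $\M_b$ does not depend on this choice, and below we only use the given Frobenius structure.

\textsl{Step I: the action.} Left actions $m$ and left coactions $\delta$ of $A$ on $N$ determine one another by
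\[
\delta=(\id_A\otimes m)\circ\big((\Delta\circ\eta)\otimes\id_N\big),\qquad m=\big((\varepsilon\circ\mu)\otimes\id_N\big)\circ(\id_A\otimes\delta).
\]
Reversing 2-morphisms exchanges these two formulas. Hence each $g$ sends such a pair $(m,\delta)$ over $A$ to such a pair over $gA$, which we transport along $j_g$. By \eqref{eq:cocycle} this is an action of $\Gamma$ on $\M_b$. It commutes with $-\otimes Z$, so it gives (a). The maps $j_g$ make $X_A$ equivariant.

\textsl{Step II: the rotation.} Both $t$ and $D$ are module functors from $\M_b$ to the module $\M_b$ twisted by $t$, where for $D$ we use the rotation of $\B$. By Lemma~\ref{lem:EW}(i), datum (b) amounts to an isomorphism $\sigma_{X_A}$ with
\begin{equation}\label{eq:sigmaX}
\sigma_{X_A}\circ t\mu=D\mu\circ(\sigma_{X_A}\otimes\sigma_A),\qquad\mu=\ev_\alpha\otimes\id\colon X_A\otimes A\to X_A .
\end{equation}
We compute $D$ on $X_A$, $Y_A$ and their composites with the periodic chain of adjunctions $\alpha,\beta,\alpha,\dots$. Then $DX_A=X_A$, $DA=A$ and $D\mu=\mu$, and the matching condition for $A$ reads $\sigma_A=j_t$. Since $j_t$ is multiplicative, $\sigma_{X_A}:=j_t$ solves \eqref{eq:sigmaX}. With this choice $(\alpha,\beta,x_t)$ is matched.

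\textsl{Step III: compatibility.} Let $y_g$ be as in Lemma~\ref{lem:YX}, and let $\mu^g\colon gX_A\otimes gA\to gX_A$ be the multiplication of $gA$. The definition of $y_g$ gives $x_g\circ\mu^g=\mu\circ(x_g\otimes y_g\otimes x_g)$. Multiplicativity of $j_g$ gives $x_g\circ\mu^g=\mu\circ(x_g\otimes j_g)$. Cancelling the first tensor factor $x_g$ and inserting the unit of $A$, we find $y_g\otimes x_g=j_g$. This map preserves counits, so \eqref{eq:dagger} holds for $X_A$. Every left module is a retract of some $X_A\otimes Z$, and Lemma~\ref{lem:closure} finishes the proof.
\end{proof}

\subsection{Separable completion}

\begin{definition}
The \textsl{separable completion} $\B_\sep$ is the 2-category of $\psi$-separable $G$-Frobenius algebras, bimodules and bimodule maps, with the $G$-dagger structure pulled back along $A\mapsto b_A$. The \textsl{orbifold completion} $\B_\orb$ is its full sub-2-category of $\Delta$-separable algebras.
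\end{definition}

\begin{lemma}\label{lem:present}
Let $X\colon a\to b$ be equivariant in $\hB$ with $a\in\B$. Suppose that some isomorphism $f\colon tX\to X$ has trace $\id$. Then the $G$-Frobenius algebra $A=Y\otimes X$ of Lemma~\ref{lem:YX} is $\psi$-separable, and $b$ is dagger equivalent to $b_A$. If $\dim X=\id$, then $A$ is $\Delta$-separable.
\end{lemma}
\begin{proof}
Complete $\alpha$ and $f$ to a matched triple. By Lemma~\ref{lem:EW}(ii) it gives a $\Delta$-separable Frobenius structure on the algebra $A$, and $Y\otimes-$ is an equivalence $\M_b\to\M_{b_A}$. If $\dim X=\id$ we may take $f=x_t$, which proves the last claim.

The maps $y_g\otimes\id\colon g(Y\otimes N)\to Y\otimes gN$ are $A$-linear. Indeed, the action and coaction on $Y\otimes N$ are induced by $\ev_\alpha$ and $\coev_\beta$, and $(x_g,y_g)$ is an isomorphism $g\tau\to\tau$. As $y$ satisfies \eqref{eq:cocycle}, the equivalence $Y\otimes-$ intertwines the data (a). It sends $X$ to $X_A$ as equivariant 1-morphisms.

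The equivalence also carries $\alpha$ and $\beta$ to the standard adjunctions, because $\coev_\alpha=\eta$ and $\ev_\beta=\varepsilon$. So the transported rotation and that of $b_A$ make the same triple matched, and hence they agree on $X_A$. By Lemma~\ref{lem:EW}(i) they agree on $\M_{b_A}$.
\end{proof}

Every $b\in\hB$ has an underlying $\Delta$-separable Frobenius algebra. Completing its standard adjunctions to a matched triple, we obtain
\begin{equation}\label{eq:X0}
X_0\colon a\to b,\qquad f_0\colon tX_0\xrightarrow{\ \cong\ }X_0,\qquad\tr f_0=\id,\qquad a\in\B .
\end{equation}
In general $X_0$ has no equivariant structure, and we supply one by induction. Call $\B$ \textsl{additive} if its Hom categories are additive and $\otimes$ is additive in each variable. Then $\hB$ is additive too. The rule $u\mapsto g(u)^{w(g)}$ is a covariant action on the groupoid of isomorphisms in $\hB(a,b)$, and it preserves direct sums. So if $X$ is equivariant for a subgroup $H$ of finite index, then
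\[
\operatorname{Ind}_H^\Gamma X=\bigoplus_{gH\in\Gamma/H}gX
\]
is $\Gamma$-equivariant in the usual way. For $H=\langle t\rangle$, the relation $tg=gt^{w(g)}$ shows that the structure map of $t$ is block diagonal, with blocks $(x_t)^g$. Lemma~\ref{lem:triple} then gives
\begin{equation}\label{eq:ind}
\dim\operatorname{Ind}_{\langle t\rangle}^\Gamma X=\sum_{g\in\Gamma/\langle t\rangle}g(\tr x_t).
\end{equation}

\begin{theorem}\label{thm:sep}
Let $\B$ be a $G$-dagger 2-category with idempotent complete Hom categories. If $G=\SO$, or if $\B$ is additive, then $A\mapsto b_A$ is an equivalence of $G$-dagger 2-categories
\[
\B_\sep\;\cong\;\hB .
\]
\end{theorem}
\begin{proof}
The 2-functor is a $G$-dagger local equivalence by construction. Let $b\in\hB$, and take $X_0,f_0$ as in \eqref{eq:X0}. For $G=\SO$ the group $\Gamma$ is trivial, and Lemma~\ref{lem:present} applies to $X_0$.

In the additive case, $X_0$ is a direct summand of an equivariant 1-morphism $(X_1,x)$. Indeed, if $t$ has finite order, then $\Gamma$ is finite and we induce from the trivial subgroup. Otherwise $f_0$ makes $X_0$ equivariant for $\langle t\rangle\cong\Z$, and we induce from there. Extend $f_0$ by zero to $f_1\colon tX_1\to X_1$. On the equivariant 1-morphism $X=X_1\oplus X_1$, the map
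\[
f=\begin{pmatrix}f_1&x_t\\x_t&0\end{pmatrix}\colon tX\longrightarrow X
\]
is invertible, and $\tr f=\tr f_0=\id$. So Lemma~\ref{lem:present} applies to $X$.
\end{proof}

\subsection{Euler completed orbifold completion}

\begin{definition}
The \textsl{Euler completion} $\E_\eu$ of a $G$-dagger 2-category $\E$ has as objects the pairs $(b,z)$, where $z\in\End(1_b)$ is invertible and $\Gamma$-invariant. Its Hom categories and action are those of $\E$. Its rotation at $M\colon(b,z)\to(b',z')$ is $z'\otimes\sigma_M\otimes z^{-1}$.
\end{definition}

To verify \eqref{eq:dagger}, let $Q$ be the operation on adjunctions which multiplies both unit and counit by $z$ in the enclosed region and by $z^{-1}$ in the outer region. The new rotation acts as $QR$. We have $gQ=Qg$ by invariance of $z$, and $RQ=Q^{-1}R$. So $QR$ satisfies \eqref{eq:dagger}.

By Proposition~\ref{prop:universal}, each such twist $(b,z)$ of an object $b\in\hB$ defines an object of $\hB$. Twisting multiplies the dimension of an equivariant $X\in\M_b$ by $z^{-1}$. The same proposition gives a $G$-dagger local equivalence
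\begin{equation}\label{eq:J}
J\colon(\B_\orb)_\eu\longrightarrow\hB .
\end{equation}
For $G=\SO$, Lemma~\ref{lem:EW} shows that any two pivotal structures on $\B_\orb$ extending that of $\B$ differ by a twist. So in this case the source of $J$ is the Euler completed orbifold completion of \cite{CL}.

\begin{proposition}\label{prop:criterion}
An object $b\in\hB$ is dagger equivalent to an object in the image of $J$ if and only if there is an equivariant $X\colon a\to b$ with $a\in\B$ and $\dim X$ invertible.
\end{proposition}
\begin{proof}
For $A\in\B_\orb$ we have $\dim X_A=\mu\circ\Delta=\id$, and invertibility survives twists and dagger equivalences. Conversely, $z=\dim X$ is invariant by Lemma~\ref{lem:triple}, and $X\colon a\to(b,z)$ has dimension $\id$. By Lemma~\ref{lem:present}, $(b,z)$ is dagger equivalent to some $b_A$ with $A\in\B_\orb$. Twisting back by $z^{-1}$ proves the claim.
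\end{proof}

To apply the criterion we need additivity of traces, cf.\ \cite[Section 4.7]{EGNO}. If the Hom categories of $\B$ are abelian, then $\otimes$ is exact in each variable, because adjoints exist. Hence the Hom categories of $\hB$ are abelian, and its composition is exact for the same reason.

\begin{lemma}\label{lem:additive}
Suppose that $\B$ has abelian Hom categories. Let $0\to X'\to X\to X''\to0$ be exact in $\hB(a,b)$, and let $f\colon tX\to X$ induce maps $f'$ and $f''$ on $X'$ and $X''$. Then $\tr f=\tr f'+\tr f''$.
\end{lemma}
\begin{proof}
The right adjoints form an exact sequence $0\to Y''\to Y\to Y'\to0$. The kernel of $X\otimes Y\to X''\otimes Y'$ is $K=X'\otimes Y+X\otimes Y''$, and
\[
K/(X'\otimes Y'')\cong(X'\otimes Y')\oplus(X''\otimes Y'').
\]
As $f$ maps $tX'$ into $X'$, the map $(f\otimes\id)\circ\coev_{R\alpha}$ factors through $K$. Its components in the quotient are the corresponding maps for $f'$ and $f''$. The restriction of $\ev_\alpha$ to $K$ factors through the quotient, with components the counits of $X'$ and $X''$. Composing gives the claim.
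\end{proof}

A $\Bbbk$-linear abelian category is \textsl{locally finite} if its Hom spaces have finite dimension and its objects have finite length.

\begin{theorem}\label{thm:orb}
Let $\Bbbk$ be an algebraically closed field in which $|\pi_0G|\neq0$. Let $\B$ be a $\Bbbk$-linear $G$-dagger 2-category with $\Bbbk$-linear action and locally finite abelian Hom categories. Then $J$ is an equivalence of $G$-dagger 2-categories
\[
(\B_\orb)_\eu\;\cong\;\hB .
\]
\end{theorem}
\begin{proof}
We verify the criterion of Proposition~\ref{prop:criterion} for $b\in\hB$.

\textsl{Step I: the center.} In a locally finite abelian monoidal category with bilinear biexact tensor product, the endomorphism algebra of the unit is semisimple \cite[Theorem 4.3.1]{EGNO}. Applied to $\hB(b,b)$, this gives $\End(1_b)\cong\Bbbk^n$. Scalars act on $\M_b$ through $\B$, so $\Gamma$ acts linearly on $\M_b$ and on $\End(1_b)$. It permutes the primitive idempotents, and $t\cong D$ fixes each of them. Let $e$ be a primitive idempotent. Cutting \eqref{eq:X0} down by $e$ gives $X\colon a\to b$ and an isomorphism $f\colon tX\to X$ with $e\otimes\id_X=\id_X$ and $\tr f=e$.

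\textsl{Step II: equivariance under $t$.} We claim that there is a $\langle t\rangle$-equivariant $X_e\colon a\to b$ with $\tr x_t=c_e\,e$ for some $c_e\in\Bbbk^\times$. If $t$ has infinite order, take $(X,f)$. If $t$ has order $r$, consider the automorphism
\[
u=f\circ t(f)\circ\dots\circ t^{r-1}(f)\colon X\cong t^rX\longrightarrow X .
\]
It satisfies $u\circ f=f\circ t(u)$. So for every polynomial $p$, the map $f$ restricts to an isomorphism $t(\ker p(u))\to\ker p(u)$. Write the minimal polynomial of $u$ as a product of linear factors. The kernels of the partial products form a finite filtration of $X$ which is preserved by $f$, and $u$ acts on each subquotient by a non-zero scalar.

By Lemma~\ref{lem:additive}, one subquotient $(X_e,\bar f)$ has non-zero trace, which lies in $\Bbbk e$. Let $s$ be the scalar by which $u$ acts on it, and choose $\zeta\in\Bbbk$ with $\zeta^rs=1$. Then $x_t=\zeta\bar f$ satisfies $x_t\circ t(x_t)\circ\dots\circ t^{r-1}(x_t)=\id$. It therefore defines a $\langle t\rangle$-equivariant structure, which proves the claim.

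\textsl{Step III: equivariance under $\Gamma$.} Let $\Gamma_e$ be the stabilizer of $e$. By \eqref{eq:ind},
\[
\dim\operatorname{Ind}_{\langle t\rangle}^\Gamma X_e=c_e\,[\Gamma_e:\langle t\rangle]\sum_{e'\in\Gamma\cdot e}e' .
\]
The index divides $|\pi_0G|$, so it is non-zero in $\Bbbk$. The direct sum of these 1-morphisms, with one $e$ from each orbit, is equivariant and has invertible dimension.
\end{proof}

Since $\Spin$ is connected, Proposition~\ref{prop:comparison} turns this into the $r$-spin statement expected in \cite{CL}.

\begin{corollary}
Let $G=\Spin$ with $r\geqslant1$. Let $\B$ be a linear $G$-dagger 2-category with locally finite abelian Hom categories, over an algebraically closed field of any characteristic. Then
\[
(S_G\circ I_G\circ T_G)(\B)\;\cong\;(\B_\orb)_\eu ,
\]
where $\B_\orb$ consists of the $\Delta$-separable Frobenius algebras whose Nakayama$^r$ automorphism is the identity.
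\end{corollary}

\section{Examples and counterexamples}\label{sec:examples}

In this section we test the hypotheses of Theorem~\ref{thm:orb}. Theorem~\ref{thm:sep} applies to all three examples, so they also show that $\psi$-separability cannot be replaced by $\Delta$-separability and an Euler twist.

\subsection{State sum models}

We begin with a field that is not algebraically closed. Let $\B$ be the delooping of finite-dimensional real super vector spaces, with the pivotal structure induced by the symmetric braiding. A Frobenius algebra in $\B$ is symmetric precisely if $\varepsilon(xy)=(-1)^{|x||y|}\varepsilon(yx)$.

\begin{proposition}\label{prop:clifford}
For this $\B$ and $G=\SO$, the 2-categories $(S_G\circ I_G\circ T_G)(\B)$ and $(\B_\orb)_\eu$ are not equivalent.
\end{proposition}
\begin{proof}
Let $C$ be the quaternions, graded so that $1,i$ are even and $j,k$ are odd. Below, $q$ runs over $1,i,j,k$. The counit $4\operatorname{Re}$ has $\Delta(1)=\frac14\sum_qq\otimes q^{-1}$, so it is $\Delta$-separable. Its Nakayama automorphism is the parity, which is conjugation by $i$. The counit $\varepsilon_0(x)=\operatorname{Re}(xi^{-1})$ is symmetric. So $C$ defines an object of $\hB$ by Proposition~\ref{prop:bA}.

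Every graded $C$-module is free on even generators. Hence every algebra Morita equivalent to $C$ is some $M_n(C)$ with even matrix units $E_{lm}$. A symmetric counit on $M_n(C)$ is the matrix trace followed by a symmetric even functional $\varepsilon'$ on $C$. From $\varepsilon'(j^2)=-\varepsilon'(j^2)$ we get $\varepsilon'(1)=0$, so $\varepsilon'=s\,\varepsilon_0$ with $s\in\R^\times$. Therefore
\[
\Delta(1)=s^{-1}\sum_{l,m,q}E_{lm}\,qi\otimes E_{ml}\,q^{-1},\qquad(\mu\circ\Delta)(1)=ns^{-1}\sum_qqiq^{-1}=0 .
\]
Thus $C$ is not equivalent to any object of $(\B_\orb)_\eu$.

To exclude an abstract equivalence, count the equivalence classes of objects $b$ for which $\End(1_b)$ has exactly two idempotents. Such objects are simple real superalgebras, and these fall into ten Morita classes \cite{Wal}. So both counts are finite. The local equivalence $J$ is injective on classes and misses $C$, so the counts differ.
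\end{proof}

The next example shows that the condition on $\pi_0G$ is needed.

\begin{example}
Let $\Bbbk$ be algebraically closed of characteristic $p$, and let $G=\SO\times\Z/p$ map to $\Otwo$ by the first projection. Then $\Gamma=\Z/p$ and $t=1$. Let $\B$ be the delooping of finite-dimensional $\Z/p$-graded vector spaces, with the standard pivotal structure and the trivial action. For the unique object $b$, let $g$ act on $\M_b$ by $N\mapsto\Bbbk_g\otimes N$, where $\Bbbk_g$ is the line in degree $g$, and keep the rotation. This is a $G$-structure, because every $\Bbbk_g$ has pivotal dimension~$1$. The $p$ graded pieces of an equivariant $N$ are isomorphic, so $\dim N=0$. By Proposition~\ref{prop:criterion}, $J$ is not an equivalence of $G$-dagger 2-categories.
\end{example}

\subsection{Landau--Ginzburg models}

Finally we show that abelianness is needed even over $\mathbb C$. Let $\E$ be the 2-category of Landau--Ginzburg models with the two objects $(\mathbb C[x,y],W)$, where $W=x^3+y^2$, and $(\mathbb C,0)$. Its Hom categories are the idempotent completed homotopy categories of matrix factorizations, which have finite-dimensional Hom spaces. We use three known facts.
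\begin{enumerate}
\item[(1)] $\E$ is pivotal, as both numbers of variables are even. For $X\colon W\to0$ and $\Phi\in\End(X)$ the trace is given by the Kapustin--Li formula \cite[Sections 7 and 8]{CMu}:
\[
\tr\Phi=\pm\operatorname{Res}\left[\frac{\operatorname{str}(\Phi\,\partial_xd_X\,\partial_yd_X)\,\mathrm dx\,\mathrm dy}{\partial_xW,\ \partial_yW}\right]\in\mathbb C .
\]
\item[(2)] The pairing $(\Phi,\Psi)\mapsto\tr(\Phi\circ\Psi)$ on $\End(X)$ is non-degenerate \cite{Mur}.
\item[(3)] $\E(W,0)$ is equivalent to the homotopy category of matrix factorizations of $-W$ over $\mathbb C[[x,y]]$ \cite{Dyc}. This is a Krull--Schmidt category with exactly one indecomposable object $X$ up to isomorphism \cite{Yos}.
\end{enumerate}
Let $\B\subset\E$ be the full sub-2-category on $W$. We regard both as $\Spin$-dagger 2-categories, with trivial action and with the pivotal structure as rotation.

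\begin{proposition}
For every $r\geqslant1$, the trivial model $(\mathbb C,0)$ defines an object of $\hB$ which is not dagger equivalent to any object in the image of $J$.
\end{proposition}
\begin{proof}
By (3) we have $X\cong X[1]$. By (1) the shift changes the sign of $\tr\id$. Hence $\tr\id_X=0$, and by (3) the identity of every object of $\E(W,0)$ has trace zero.

By (2) there is $\Phi\in\End(X)$ with $\tr\Phi=1$. Adding a generic multiple of $\id_X$ makes $\Phi$ invertible without changing its trace. Lemma~\ref{lem:EW}(ii), applied to the matched triple of $\Phi$, shows that $(\mathbb C,0)$ is equivalent to an object of $I\B$. So $\E$ is an extension of $\B$, and it maps to $\hB$ by Proposition~\ref{prop:universal}.

An equivariant structure on $N\in\E(W,0)$ is an automorphism $x_t$ with $x_t^r=\id$. Splitting $N$ into eigenobjects $N_\zeta$ gives $\dim N=\sum_\zeta\zeta\tr\id_{N_\zeta}=0$. The claim follows from Proposition~\ref{prop:criterion}.
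\end{proof}

\end{document}
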